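# Fluctuations of the index and a Dyson singularity for Dirac-type operators on non-compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dirac-type operators whose topological charge is spread over the whole of a $\mathbb Z^d$-periodic manifold. We prove an inequality which replaces the relative index theorem for such operators. We deduce that, for $d\le3$, random fluctuations of the charge force the integrated density of states to exceed a negative power of $|\log\lambda|$ near zero, for almost every constant axial potential. On $\mathbb R^3\times S^1$ this establishes, for generic axial potential, the singular spectral peak conjectured for a gas of instantons at positive temperature.

## 1. Introduction

Braverman and Shi [BS] developed an index theory for Callias-type operators, partly to describe anomalies in infinite volume. Their theory, like the relative index theorem of Gromov and Lawson [GL], needs an operator which is invertible outside a compact set. A typical gauge field in infinite volume carries topological charge everywhere, so its Dirac operator has no compact essential support. One then asks what the index says about the spectrum.

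At positive temperature there is a conjectural answer. Simulations on $\mathbb R^3\times S^1$ show a peak in the spectral density at zero [EHKN]. It is conjectured to be a true singularity, close to $1/\lambda$ [AH], caused by a gas of independent charges [Ko]. Such a singularity is central to the question of whether the axial anomaly survives at high temperature [Gi]. We prove that it occurs for generic Dirac-type operators. The results are as follows.

### 1.1. Operators with infinitely many defects

Let $M$ be a $\mathbb Z^d$-cover of a closed even-dimensional manifold, and let $x:M\to\mathbb R^d$ be equivariant. We allow the bundle to be modified inside every fundamental cell $C_a$. The Atiyah–Singer integrand assigns to each modification an integer charge $q_a$.

Together with the resulting graded operator $\mathcal D=D+\Psi$ we consider the self-adjoint operators $\mathcal D_b$ defined by
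$$\mathcal D_b^+=e^{b\cdot x}\,\mathcal D^+e^{-b\cdot x},\qquad b\in\mathbb R^d .$$
In physics $b$ is a constant axial vector potential. On a cylinder it shifts the boundary operator by a constant, like the parameter of a generalized APS boundary condition.

### 1.2. An index inequality

Suppose two such operators agree outside a cube of size $R$. Theorem 4.2 bounds the difference of their total charges by the number of modes below $\lambda$ in a larger cube, plus $|\log\lambda|$ times the *conductance* of the surrounding shell. No invertibility is assumed anywhere.

The shell has area of order $R^{d-1}$. Theorem 5.2 shows that, *on average over $b$, its conductance is at most of order $R^{d-2}|\log\lambda|$*. Both statements are deterministic.

### 1.3. The singularity

For independent charges, the total charge of the cube fluctuates by $R^{d/2}$. This exceeds $R^{d-2}$ exactly when $d<4$.

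Let $N_b(\lambda)$ be the expected number of states of $\mathcal D_b$ per cell in $[-\lambda,\lambda]$. Our main result, Theorem 6.3, states that *for $d\le 3$ and almost every $b$*,
$$N_b(\lambda)\ \ge\ |\log\lambda|^{-6-\varepsilon}\quad\text{for all small }\lambda,\qquad\qquad \limsup_{\lambda\to0}\,|\log\lambda|^3N_b(\lambda)>0 .$$
The charges may be arbitrarily dilute, and they may form a Markov field.

Thus the Novikov–Shubin exponent is zero. The spectral density admits no bound $C\lambda^{-p}$ with $p<1$, and the chiral condensate diverges like $1/m$ up to logarithms. For a parity-symmetric instanton gas with local gauge noise we also show that there is no atom at zero, so the singularity consists of non-zero spectrum.

### 1.4. Earlier work

Singularities of this kind go back to Dyson's one-dimensional chain [Dy]; see [KV] for a rigorous treatment. In two dimensions they were predicted in [CN, Ga], and for random vacancies in [H+, O+].

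In four dimensions a divergent condensate was predicted by quenched chiral perturbation theory [Sh] and seen in instanton models [ST]. Kiskis and Narayanan [KN] suggested that three-dimensional infrared behavior strengthens it at positive temperature. For a three-dimensional chiral model *without* index fluctuations, the simulations of [A+] find no singularity. We know of no earlier proof that index fluctuations produce one when $d=3$.

The comparison of $R^{d/2}$ with $R^{d-2}$ is the idea of Imry and Ma [IM], made rigorous for spin systems by Aizenman and Wehr [AW]. The parameter $b$ is the imaginary gauge field of [HN], and averaging over it is in the spirit of Wegner [We]. The convexity we use is familiar from Ronkin functions and determinantal measures [Ly].

### 1.5. What remains open

We do not show that the physical value $b=0$ lies outside the exceptional null set. There we prove an alternative (Corollary 6.6): the logarithmic singularity occurs unless the conductance violates every bound $O(R^{3/2-\varepsilon})$. Ohm's law predicts $O(R)$. We prove no matching upper bound, and no singularity in the critical dimension $d=4$.

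## 2. Operators with infinitely many defects

### 2.1. The periodic background

Let $M$ be a connected, complete, oriented, even-dimensional Riemannian manifold. Assume that $\mathbb Z^d$ acts on it freely, properly and cocompactly by orientation-preserving isometries. Fix a smooth map $x:M\to\mathbb R^d$ with $x(a\cdot p)=x(p)+a$. The *cells* are the sets $C_a=x^{-1}(a+[0,1)^d)$. We write $|\cdot|$ for the maximum norm.

Fix also an equivariant $\mathbb Z_2$-graded Dirac bundle $E_0$, a compact set $K$ in the interior of $C_0$, and a number $\kappa>0$.

**Definition 2.2.** A *configuration* $\omega$ consists of:

1. a graded Dirac bundle $E=E^+\oplus E^-$, identified with $E_0$ outside $\bigcup_a a\cdot K$, with curvature bounded by $\kappa$;
2. a measurable odd self-adjoint endomorphism $\Psi$ of $E$ with $|\Psi|\le\kappa$.

We write $\omega_a$ for the restriction of these data to $C_a$. The *charge* of the cell is
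$$q_a(\omega)=\int_{a\cdot K}\big(\alpha_{\rm AS}(E)-\alpha_{\rm AS}(E_0)\big),$$
where $\alpha_{\rm AS}$ is the Atiyah–Singer integrand.

Positive constants $c,C$ depend only on the data of §2.1 and may change from line to line. In particular $|q_a|\le C$.

### 2.3. Weights and small modes

Let $D$ be the Dirac operator of $E$, let $\Gamma$ be the grading operator, and write $\mathbf c$ for Clifford multiplication. Put
$$\mathcal D=D+\Psi,\qquad \mathcal D_b=\mathcal D+\Gamma\,\mathbf c(b\cdot dx).$$
These operators are self-adjoint on $H^1(M,E)$, and $\mathcal D_b^\pm=e^{\pm b\cdot x}\mathcal D^\pm e^{\mp b\cdot x}$. Note that $\mathcal D_b$ is itself the operator of a configuration, with the same charges and a larger $\kappa$.

For a large integer $R$ let $B_R=\{|x|<5R\}$. Let $\mathcal N_b^\pm(\omega,\lambda)$ be the largest dimension of a subspace of $H^1_0(B_R,E^\pm)$ on which $\|\mathcal D_b\psi\|\le\lambda\|\psi\|$. Put $\mathcal N_b=\mathcal N_b^++\mathcal N_b^-$.

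## 3. Reduction to finite dimensions

In this section we encode $\mathcal D$ by a subspace of a finite-dimensional space.

### 3.1. A compact quotient

Let $\mathbb T=\mathbb R^d/20R\mathbb Z^d$, with the distance induced by $|\cdot|$, and let $M_R=M/20R\mathbb Z^d$. The data $\omega_a$ with $a\in[-10R,10R)^d$ define an operator on $M_R$. Until the end of Section 5 we denote it by $\mathcal D$, and we regard $B_R$ as a subset of $M_R$. By the Atiyah–Singer theorem,
$$\operatorname{ind}\mathcal D^+-\sum_a q_a(\omega)\quad\text{is independent of }\omega. \tag{3.1}$$

**Lemma 3.2.** *There are graded subspaces $H_a\subset L^2(C_a,E)$ of dimension at most $C$, depending only on the $\omega_{a'}$ with $|a'-a|\le1$, such that the orthogonal projection $\Pi$ onto $H=\bigoplus_aH_a$ satisfies*
$$\|(1-\Pi)\psi\|\le\tfrac14\big(\|\mathcal D\psi\|+\|\psi\|\big). \tag{3.2}$$

*Proof.* Take an invariant cover by geodesic balls of small radius $\delta$, with multiplicity bounded independently of $\delta$. Split each cell into finitely many Borel pieces. Assign each piece to a ball containing it, with at most $2^d$ pieces per ball.

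On each ball trivialize $E^\pm$ by radial parallel transport. The connection form is $O(\delta)$. By the Poincaré inequality on the ball, $\psi$ is within $C\delta(\|\nabla\psi\|+\|\psi\|)$ of a constant section.

Let $H_a$ be spanned by the constant sections restricted to the pieces of $C_a$. Sum over the pieces and use the Weitzenböck estimate $\|\nabla\psi\|\le C(\|\mathcal D\psi\|+\|\psi\|)$. For small fixed $\delta$ this gives (3.2). ∎

Thus $\dim H\le CR^d$. By (3.2), $\Pi$ is injective on any space where $\|\mathcal D\psi\|\le\|\psi\|$. Hence
$$\mathcal N_0(\omega,1)\le CR^d. \tag{3.3}$$

### 3.3. The subspace $\Lambda$

Define
$$\Lambda=\{(\Pi\psi,\mathcal D^+\psi):\ \psi\in H^1(M_R,E^+),\ \mathcal D^+\psi\in H^-\}\ \subset\ H^+\oplus H^- .$$
The operator $(1-\Pi)\mathcal D^+$, with target the orthogonal complement of $H^-$, has index $\operatorname{ind}\mathcal D^++\dim H^-$. By (3.2) it is onto, and $\psi\mapsto(\Pi\psi,\mathcal D^+\psi)$ is injective. Therefore
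$$\dim\Lambda=\dim H^-+\operatorname{ind}\mathcal D^+. \tag{3.4}$$

A *weight* is an operator $\varphi$ on $H$ which is a real scalar on each $H_a^\pm$. Let $P_\varphi$ be the orthogonal projection onto $e^\varphi\Lambda$. We write $1^\pm$ for the projections onto $H^\pm$. For a set $S$ of cells, $1_S$ is the projection onto these cells, and $1_S^\pm=1_S1^\pm$.

A Lipschitz function $k:\mathbb T\to\mathbb R$ gives a step function, equal to $k(a)$ on $C_a$, and hence a weight. We denote both by $k$. It also gives the Lipschitz function $\tilde k=k\circ x$. Put
$$\mathcal D_k^\pm=e^{\pm\tilde k}\mathcal D^\pm e^{\mp\tilde k},\qquad J=\Pi\, e^{\Gamma(k-\tilde k)},\qquad A_k=J^*J+\begin{pmatrix}0&-\mathcal D_k^-\\ \mathcal D_k^+&0\end{pmatrix}.$$

**Lemma 3.4.** *There is $c_0>0$ such that, if $\operatorname{Lip}k\le c_0$, then $A_k$ is invertible and*
$$\|1_SA_k^{-1}1_{S'}\|\le Ce^{-c\operatorname{dist}(S,S')}, \tag{3.5}$$
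$$P_k=1^-+\Gamma JA_k^{-1}J^*. \tag{3.6}$$

*Proof.* Let $\|\psi\|=1$ and $s=\|A_0\psi\|$. Then $\|\Pi\psi\|^2=\operatorname{Re}\langle A_0\psi,\psi\rangle\le s$, and $\|\mathcal D\psi\|\le s+\sqrt s$. So (3.2) gives $3\le5\sqrt s+s$, whence $s\ge1/4$. The same holds for $A_0^*$. Thus $\|A_0^{-1}\|\le4$.

We now use the argument of Combes and Thomas [CT]. Step functions commute with $\Pi$. Hence, for $\operatorname{Lip}f\le c_0$, the operator $e^{\tilde f}A_ke^{-\tilde f}$ differs from $A_0$ by an operator of norm at most $Cc_0$. Choose $c_0$ so that this is at most $1/8$. Taking $f=c_0\operatorname{dist}(\cdot,S')$ gives (3.5).

From the definitions,
$$e^k\Lambda=\{(J\psi,v):\ v\in H^-,\ \mathcal D_k^+\psi=J^*v\}. \tag{3.7}$$
This space is orthogonal to
$$\{(-w,J\eta):\ w\in H^+,\ \mathcal D_k^-\eta=J^*w\}. \tag{3.8}$$
Given $u\in H$, put $(\psi,\eta)=A_k^{-1}J^*u$. Then
$$u=(J\psi,\ u^--J\eta)+(u^+-J\psi,\ J\eta).$$
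The first term lies in (3.7) and the second in (3.8). This proves (3.6). ∎

**Remark 3.5 (duality).** By (3.8) with $k=0$, the complement $\Lambda^\perp$ is the subspace associated with the reversed grading, up to the sign of one component. Moreover $1-P_\varphi$ is the projection onto $e^{-\varphi}\Lambda^\perp$. So every estimate for $P_\varphi$ has a counterpart for $1-P_\varphi$, obtained by reversing the grading and the sign of $\varphi$.

### 3.6. A convex function

Let $U:\Lambda\to H$ be the inclusion, and put
$$F(\varphi)=\log\det(U^*e^{2\varphi}U),\qquad g_\varphi(\alpha)=\|(1-P_\varphi)\alpha P_\varphi\|_{\rm HS}^2 .$$
We have $P_\varphi=e^\varphi U(U^*e^{2\varphi}U)^{-1}U^*e^\varphi$. Differentiating in the direction of a weight $\alpha$ gives
$$\partial_\alpha F=2\operatorname{tr}(\alpha P_\varphi),\qquad \partial_\alpha^2F=4g_\varphi(\alpha). \tag{3.9}$$
In particular $F$ is convex. If $\alpha$ is a step function, then
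$$g_\varphi(\alpha)=\tfrac12\sum_{a,a'}\big(\alpha(a)-\alpha(a')\big)^2\,\|1_aP_\varphi1_{a'}\|^2_{\rm HS}. \tag{3.10}$$

Let $\operatorname{Lip}k\le c_0$. Lemma 3.4 and (3.10) give $g_{sk}(k)\le CR^d$ for $0\le s\le1$. Since $F(0)=0$, Taylor's formula yields
$$F(k)-2\operatorname{tr}(kP_0)\le CR^d. \tag{3.11}$$

## 4. The index inequality

### 4.1. The conductance of a shell

Write $\ell=|\log\lambda|$. We call $(R,\lambda)$ *admissible* if
$$\lambda\le\lambda_0,\qquad C_1\ell\le R\le\lambda^{-1/d}.$$
Here $C_1$ is a sufficiently large constant and $\lambda_0$ a sufficiently small one. We choose $C_1$ so that $3/C_1\le c_0/2$ and every factor $e^{-cR}$ below is at most $\lambda^{122}$.

Divide the cells of $M_R$ into
$$I=\{|a|\le2R\},\qquad Z=\{2R<|a|<3R\},\qquad O=\{|a|\ge3R\}.$$
Let $\chi(\xi)=\max(0,\min(1,3-|\xi|/R))$. It equals $1$ on $I$ and $0$ on $O$.

Throughout this section $k$ is a function with $\operatorname{Lip}k\le c_0$ and $k(\xi)=b\cdot\xi$ for $|\xi|\le5R$. Define
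$$\varphi(t,h)=k+t\chi-h\Gamma1_Z,\qquad \mathbf g_k(\omega,t)=g_{\varphi(t,9\ell)}(\chi).$$
The last term of the weight penalizes any failure of the equation $\mathcal D^+\psi=0$ in the shell $Z$, while $I$ and $O$ act as leads. For this reason we call $\mathbf g_k$ the *conductance* of the shell.

**Theorem 4.2.** *Let $(R,\lambda)$ be admissible, and suppose that $\omega'_a=\omega_a$ for $|a|>R$. Put $Q=\sum_a\big(q_a(\omega')-q_a(\omega)\big)$. Then*
$$|Q|\ \le\ 2\mathcal N_b(\omega,\lambda)+2\mathcal N_b(\omega',\lambda)+5+2\int_{-3\ell}^{3\ell}\mathbf g_k(\omega,t)\,dt .$$

The proof, completed in §4.6, follows the *local index*
$$n(t)=\operatorname{tr}\chi\big(P_{\varphi(t,9\ell)}-1^-\big)$$
as $t$ varies. By (3.9), $dn/dt=2\mathbf g_k(\omega,t)$. We shall also need the non-negative quantity
$$\mu(\varphi)=\operatorname{tr}(1_Z^+P_\varphi)+\operatorname{tr}\big(1_Z^-(1-P_\varphi)\big).$$

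**Lemma 4.3.** *Let $\lambda^5\le\varepsilon\le c$. Suppose every $u$ in a subspace $W\subset e^k\Lambda$ satisfies*
$$\|u^-\|+\|1_Ou\|\le\varepsilon\|u\|.$$
*Then $\dim W\le\mathcal N_b^+(\omega,C\varepsilon)$.*

*Proof.* Write $u=(J\psi,v)$ as in (3.7). Then $\|\psi\|\ge c\|u\|$ and $\|\mathcal D_k^+\psi\|\le C\varepsilon\|u\|$.

Also $(\psi,0)=A_k^{-1}J^*u$. Split $u$ as $1_Ou+1_{I\cup Z}u$ and apply (3.5). The norm of $\psi$ on $\{|x|\ge4R\}$ is then at most $C(\varepsilon+e^{-cR})\|u\|\le C\varepsilon\|u\|$.

Let $\zeta$ be a cutoff with bounded gradient, equal to $1$ on $\{|x|\le4R\}$ and supported in $B_R$. On $B_R$ we have $\mathcal D_k=\mathcal D_b$. Hence
$$\|\zeta\psi\|\ge c\|u\|,\qquad \|\mathcal D_b^+(\zeta\psi)\|\le C\varepsilon\|u\| .$$
The injective linear map $u\mapsto\zeta\psi$ gives the required subspace. ∎

**Lemma 4.4.** (i) *Let $h\ge0$ and $0<\delta<1$. If $\varepsilon=2\delta^{-1}e^{2|t|-h}$ lies in $[\lambda^5,c]$, then*
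$$\mu(\varphi(t,h))\le\mathcal N_b(\omega,C\varepsilon)+C\delta^2R^d .$$

(ii) *We have*
$$n(-3\ell)\le2\mathcal N_b(\omega,\lambda)+2,\qquad n(3\ell)\ge-2\mathcal N_b(\omega,\lambda)-2 .$$

*Proof.* Let $p$ be an orthogonal projection in $H$. Diagonalizing $P_\varphi pP_\varphi$, we find a subspace $W\subset e^\varphi\Lambda$ with
$$\|pw\|\ge\delta\|w\|\quad(w\in W),\qquad \operatorname{tr}(pP_\varphi)\le\dim W+\delta^2\dim H. \tag{4.1}$$
For $\varphi=\varphi(t,h)$ we write $w=e^{t\chi-h\Gamma1_Z}u$, where $u\in e^k\Lambda$.

(i) Take $p=1_Z^+$. Then $\|w\|\le\delta^{-1}e^{|t|-h}\|u\|$. On the other hand, $\|u^-\|\le e^{|t|}\|w\|$ and $\|1_Ou\|\le\|w\|$. So Lemma 4.3 gives
$$\operatorname{tr}(1_Z^+P_\varphi)\le\mathcal N_b^+(\omega,C\varepsilon)+C\delta^2R^d .$$
Remark 3.5 gives the same bound, with $\mathcal N_b^-$, for the other term of $\mu$.

(ii) Take $\varphi=\varphi(-3\ell,9\ell)$, $p=1_I$ and $\delta=\lambda$. The subspace $W_0=W\cap\ker1_I^-$ has dimension at least $\dim W-\operatorname{tr}1_I^-$.

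For $w\in W_0$ we have $\|w\|\le\lambda^{-1}\|1_Iw\|\le\lambda^2\|u\|$. The component $u^-$ vanishes on $I$, and on the remaining cells it is multiplied by a factor at least $1$. Therefore
$$\|u^-\|+\|1_Ou\|\le2\|w\|\le2\lambda^2\|u\| .$$
Since $C\lambda^2\le\lambda$ and $C\lambda^2R^d\le1$, Lemma 4.3 and (4.1) give
$$\operatorname{tr}1_I(P_\varphi-1^-)\le\mathcal N_b(\omega,\lambda)+1 .$$

The contribution of $Z$ to $n(-3\ell)$ is at most $\mu(\varphi)$. By (i) with $\delta=\lambda$, this is at most $\mathcal N_b(\omega,\lambda)+1$. This proves the first inequality. The second is its dual, because $P_\varphi-1^-=-\big((1-P_\varphi)-1^+\big)$. ∎

We mark the objects associated with $\omega'$ by a prime.

**Lemma 4.5.** *For $|t|\le3\ell$ we have $|n'(t)-n(t)-Q|\le1$.*

*Proof.* Put $S=Z\cup O$ and $\varphi=\varphi(t,9\ell)$. By (3.4),
$$n(t)=\operatorname{ind}\mathcal D^+-\operatorname{tr}(1-\chi)(P_\varphi-1^-).$$
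The function $1-\chi$ is supported in $S$, and $H_a=H'_a$ for $a\in S$. In view of (3.1), it suffices to compare the compressions of $P_\varphi$ and $P'_\varphi$ to $S$.

We first compare $L=1_SP_k1_S$ and $L'=1_SP'_k1_S$. Let $\zeta$ be a cutoff equal to $0$ for $|x|\le R+3$ and to $1$ for $|x|\ge R+4$. Then $A'_k\zeta=A_k\zeta$. For $v$ supported in $S$ it follows that
$$(A'_k)^{-1}v-\zeta A_k^{-1}v=-(A_k')^{-1}[A_k,\zeta]A_k^{-1}v .$$
The commutator is bounded and involves only cells with $|a|\le R+5$. So (3.5) and (3.6) give $\|L'-L\|\le Ce^{-cR}$.

Next let $\theta=\varphi-k-t$. This weight vanishes on $I$, and $\|\theta\|\le12\ell$. Put $X=e^{2\theta}-1$. Adding a constant to a weight does not change the projection, so the formula for $P_\varphi$ in §3.6, applied to the subspace $e^k\Lambda$, gives
$$1_SP_\varphi1_S=e^\theta L(1+XL)^{-1}e^\theta .$$
The left side has norm at most $1$. Hence $\|L(1+XL)^{-1}\|\le e^{2\|\theta\|}$, and so $\|(1+XL)^{-1}\|\le2e^{4\|\theta\|}$. The same holds for $L'$. Finally,
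$$L'(1+XL')^{-1}-L(1+XL)^{-1}=(1+L'X)^{-1}(L'-L)(1+XL)^{-1}.$$
Thus the two traces differ by at most $CR^de^{120\ell-cR}\le C\lambda\le1$. ∎

### 4.6. Proof of Theorem 4.2

Put $\Delta=n(3\ell)-n(-3\ell)=2\int_{-3\ell}^{3\ell}\mathbf g_k\,dt$. Lemma 4.5 at $t=-3\ell$ and at $t=3\ell$ gives
$$Q\le n'(-3\ell)-n(3\ell)+\Delta+1,\qquad Q\ge n'(3\ell)-n(-3\ell)-\Delta-1 .$$
Now apply Lemma 4.4(ii) to both configurations. ∎

## 5. The average of the conductance

### 5.1. A family of weights

For $1\le i\le d$ let $y_i$ be the function on $\mathbb T$ equal to $\xi_i$ for $-5R\le\xi_i\le5R$, and to $10R-\xi_i$ for $5R\le\xi_i\le15R$. Let $y_{d+1}=(|\xi|-5R)_+$.

The function $\max_{i\le d}|y_i|+y_{d+1}$ equals $|\xi|$ for $|\xi|\le5R$, and is at least $5R$ elsewhere. Therefore
$$|\chi(\xi)-\chi(\xi')|^2\le CR^{-2}\sum_{i=1}^{d+1}|y_i(\xi)-y_i(\xi')|^2. \tag{5.1}$$

For $\beta=(b,\beta_{d+1})\in\mathbb R^{d+1}$ put $k_\beta=\sum\beta_iy_i$. Then $k_\beta(\xi)=b\cdot\xi$ for $|\xi|\le5R$. Let $c_1=c_0/(4d+4)$. If $(R,\lambda)$ is admissible, $|\beta|\le2c_1$ and $|t|\le3\ell$, then $\operatorname{Lip}(k_\beta+t\chi)\le c_0$.

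**Theorem 5.2.** *For every configuration, every admissible $(R,\lambda)$ and every $|t|\le3\ell$,*
$$\int_{|\beta|\le c_1}\mathbf g_{k_\beta}(\omega,t)\,d\beta\ \le\ \frac{C}{R^2}\Big(R^d+\int_{\lambda^5}^1\mathcal N_0(\omega,s)\frac{ds}s\Big)\ \le\ C\,\ell\,R^{d-2}.$$

*Proof.* Denote the expression in parentheses by $Y$. The last inequality follows from (3.3). Consider the convex function
$$G(f)=F(f-9\ell\,\Gamma1_Z)-18\ell\operatorname{tr}1_Z^--2\operatorname{tr}(fP_0).$$
By (3.9), $\partial_hF(f-h\Gamma1_Z)=2\operatorname{tr}1_Z^--2\mu(f-h\Gamma1_Z)$. Hence
$$G(f)=F(f)-2\operatorname{tr}(fP_0)-2\int_0^{9\ell}\mu(f-h\Gamma1_Z)\,dh. \tag{5.2}$$
Since $\mu\ge0$, (3.11) gives $G(f)\le CR^d$ whenever $\operatorname{Lip}f\le c_0$.

To bound $G(0)$ from below, apply Lemma 4.4(i) with $k=0$, $t=0$ and $\delta=e^{-h/2}$. For a suitable constant $h_0$ and $h_0\le h\le9\ell$, it gives
$$\mu(-h\Gamma1_Z)\le\mathcal N_0(\omega,Ce^{-h/2})+Ce^{-h}R^d,\qquad Ce^{-h/2}\le 1 .$$
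For $h\le h_0$ use $\mu\le\dim H$. Then (5.2) yields $G(0)\ge-CY$. By convexity, $G(f)\ge2G(0)-G(-f)$. We conclude that
$$|G(f)|\le CY\qquad(\operatorname{Lip}f\le c_0). \tag{5.3}$$

Put $\varphi=k_\beta+t\chi-9\ell\,\Gamma1_Z$. By (3.10), (5.1) and (3.9),
$$\mathbf g_{k_\beta}(\omega,t)\le\frac C{R^2}\sum_ig_\varphi(y_i)=\frac{C}{4R^2}\,\Delta_\beta\,G(k_\beta+t\chi),$$
where $\Delta_\beta=\sum_i\partial^2/\partial\beta_i^2$.

Fix a smooth function $w\ge0$, equal to $1$ for $|\beta|\le c_1$ and supported in $|\beta|<2c_1$. Multiply the last inequality by $w$ and integrate by parts twice. By (5.3), the result is at most $CR^{-2}Y\int|\Delta_\beta w|\,d\beta$. ∎

## 6. Random operators

We now return to the non-compact manifold $M$.

### 6.1. The density of states

Let $\omega$ be a random configuration whose law is $\mathbb Z^d$-invariant. We identify the spaces $L^2(M,E)$ by measurable unitary trivializations over the sets $a\cdot K$, and assume that the data depend measurably on $\omega$. The *integrated density of states* is
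$$N_b(\lambda)=\mathbb E\operatorname{tr}\big(1_{C_0}\,1_{[-\lambda,\lambda]}(\mathcal D_b)\,1_{C_0}\big).$$
It satisfies the usual Dirichlet bracketing bound
$$\mathbb E\,\mathcal N_b(\omega,\lambda)\le(20R)^dN_b(\lambda). \tag{6.1}$$
To see this, take the Dirichlet modes below $\lambda$ in the disjoint translates of $B_R$ by $20R\mathbb Z^d$. On their closed span, $\|\mathcal D_b\psi\|\le\lambda\|\psi\|$, so the spectral projection is injective there. Polar decomposition then bounds the trace per unit volume of the projection onto this span by that of the spectral projection.

We measure the fluctuations of the index by
$$V(R)=\sup\ \mathbb E\,\Big|\sum_a\big(q_a(\omega')-q_a(\omega)\big)\Big| .$$
The supremum is over all couplings in which $\omega$ and $\omega'$ both have the given law and agree for $|a|>R$. We say that *the index fluctuates* if $V(R)\ge vR^{d/2}$ for some $v>0$ and all large $R$. From now on constants may also depend on the law.

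**Lemma 6.2.** *Suppose that $(\omega_a)$ is a Markov field of finite range, and that $q_0$ is not almost surely determined by $(\omega_a)_{a\ne0}$. Then the index fluctuates. In particular this holds for independent cells with non-constant charge.*

*Proof.* Let $r$ be the range. Resample the cells $a\in(r+1)\mathbb Z^d$, $|a|\le R$, conditionally on all the others. Given the others, the change $Q$ of the total charge is a sum of independent, bounded, symmetric variables.

Each of these has second moment $2\,\mathbb E\operatorname{Var}(q_0\mid\omega_a,\ a\ne0)>0$. So $\mathbb EQ^2\ge cR^d$ and $\mathbb EQ^4\le CR^{2d}$. Hölder's inequality gives
$$\mathbb E|Q|\ge(\mathbb EQ^2)^{3/2}(\mathbb EQ^4)^{-1/2}\ge cR^{d/2}.\qquad∎$$

**Theorem 6.3.** *Let $d\le3$, and suppose that the index fluctuates. Then the following hold for Lebesgue almost every $b\in\mathbb R^d$.*

1. *For every $\varepsilon>0$ and all sufficiently small $\lambda>0$,*
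$$N_b(\lambda)\ge|\log\lambda|^{-6-\varepsilon}.$$
2. *If $\int_0^1N_b(s)\,ds/s<\infty$, the exponent $6$ can be replaced by $3$.*
3. *In all cases, $\limsup_{\lambda\to0}|\log\lambda|^3N_b(\lambda)>0$.*

### 6.4. Proof of Theorem 6.3

Apply Theorem 4.2 with $k=k_\beta$, integrate over $|\beta|\le c_1$, and use Theorem 5.2. The counting functions do not depend on $\beta_{d+1}$. So, for every pair $\omega,\omega'$ agreeing for $|a|>R$,
$$\int_{|b|\le c_1}\big(|Q|-2\mathcal N_b(\omega,\lambda)-2\mathcal N_b(\omega',\lambda)-5\big)_+db\ \le\ \frac{C\ell}{R^2}\Big(R^d+\int_{\lambda^5}^1\mathcal N_0(\omega,s)\frac{ds}s\Big).$$

Take expectations, and use Jensen's inequality, (6.1) and (3.3). For every $d$ and every admissible $(R,\lambda)$ we obtain
$$\int_{|b|\le c_1}\big(V(R)-CR^dN_b(\lambda)-5\big)_+db\ \le\ C\,\ell\,\mathcal I(\lambda)\,R^{d-2}, \tag{6.2}$$
where
$$\mathcal I(\lambda)=1+\int_{\lambda^5}^1\min(1,N_0(s))\frac{ds}s\le C\ell .$$

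Now let $d\le3$ and let $R$ be large. If $N_b(\lambda)<cR^{-3/2}$ with $c$ small, the integrand in (6.2) is at least $vR^{d/2}/2$. Hence
$$\operatorname{meas}\{|b|\le c_1:\ N_b(\lambda)<cR^{-3/2}\}\ \le\ C\,\ell\,\mathcal I(\lambda)\,R^{-1/2}. \tag{6.3}$$
We apply this with $\ell_j=2^j$ and $\lambda_j=e^{-\ell_j}$. Each choice of $R$ below is admissible for large $j$.

(1) Take $R=j^4\ell_j^4$. The measure in (6.3) is $O(j^{-2})$. By the Borel–Cantelli lemma, almost every $|b|\le c_1$ satisfies $N_b(\lambda_j)\ge cj^{-6}\ell_j^{-6}$ for all large $j$. Since $N_b$ is monotone, (1) follows for these $b$. Applying this to $\mathcal D_{b_0}$ gives the same conclusion in a neighborhood of any $b_0$. Countably many such neighborhoods cover $\mathbb R^d$.

(2) Let $\mathcal B$ be the set of $b$ for which the integral in (2) is finite. Suppose first that $0\in\mathcal B$. Then $\mathcal I$ is bounded, and the preceding argument works with $R=j^4\ell_j^2$. It gives the exponent $3+\varepsilon$ for almost every $|b|\le c_1$. The same holds near every $b_0\in\mathcal B$, and countably many of these neighborhoods cover $\mathcal B$.

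(3) For $b\notin\mathcal B$ the upper limit is infinite. Suppose that $0\in\mathcal B$, and take $R=m^2\ell_j^2$ for an integer $m$. The measure in (6.3) is at most $C/m$. By Fatou's lemma, outside a set of measure $C/m$ we have $N_b(\lambda_j)\ge cm^{-3}\ell_j^{-3}$ for infinitely many $j$. Let $m\to\infty$ and cover $\mathcal B$ as before. ∎

The same inequality shows that, in any dimension, a power bound on the density of states makes the index rigid.

**Corollary 6.5.** *Let $d\ge2$. Suppose that there are $A,\alpha>0$ such that $N_b(\lambda)\le A\lambda^\alpha$ for all $\lambda\le1$ and all $b$ in a set of positive measure. Then $V(R)=O(R^{d-2}\log R)$.*

*Proof.* After replacing $\mathcal D$ by some $\mathcal D_{b_0}$, we may assume that $0$ belongs to this set and is a density point of it. Then $\mathcal I$ is bounded. Apply (6.2) with $\lambda=R^{-\max(d,\,d/\alpha)}$. ∎

At the particular value $b=0$ we have a conditional result.

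**Corollary 6.6.** *Let $d=3$, and suppose that the index fluctuates. Suppose also that, for some $0<\varepsilon\le1$,*
$$\mathbb E\,\mathbf g_0(\omega,t)\le CR^{3/2-\varepsilon}$$
*for all admissible $(R,\lambda)$ and all $|t|\le3\ell$. Then $N_0(\lambda)\ge c|\log\lambda|^{-3/(2\varepsilon)}$ for small $\lambda$.*

*Proof.* Theorem 4.2 with $k=0$ and (6.1) give
$$vR^{3/2}\le CR^3N_0(\lambda)+5+C\ell R^{3/2-\varepsilon}.$$
Take $R$ to be a large constant multiple of $\ell^{1/\varepsilon}$. ∎

### 6.7. Absence of an atom

The bounds of Theorem 6.3 would also hold if $N_b(0)>0$. The next statement rules out this explanation in a natural class of examples.

Let the cells be independent and let $\Psi$ be smooth. Assume that $\Psi|_{C_0}$ contains a summand $\sum_j\xi_jW_j$ with the following properties:

- The real variables $\xi_j$ have non-atomic laws and are independent of each other and of the remaining data.
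- The $W_j$ are smooth odd self-adjoint endomorphisms supported in a non-empty open set $\Omega\subset C_0\setminus K$.
- The complex span of the $W_j^+$ is uniformly dense in $C_c(\Omega,\operatorname{Hom}(E^+,E^-))$.

**Proposition 6.8.** *For every $b$, either $\ker\mathcal D_b^+=0$ almost surely or $\ker\mathcal D_b^-=0$ almost surely.*

*Proof.* Fix all the data except $\xi_j=s$, and let $p_s$ be the projection onto the $L^2$-kernel of $\mathcal D_b$. Self-adjointness gives $p_sW_jp_{s'}=0$ for $s\ne s'$.

In the strong topology, the graph of $s\mapsto p_s$ is a separable metric space. So it has at most countably many isolated points. At every other point we can let $s'\to s$ and obtain $p_sW_jp_s=0$.

Hence, almost surely, $\langle W_j\psi^+,\psi^-\rangle=0$ for all $j$ and all $\psi^\pm\in\ker\mathcal D_b^\pm$. By density, $|\psi^+||\psi^-|=0$ on $\Omega$. One of the two sections therefore vanishes on an open set, and hence everywhere by Aronszajn's unique continuation theorem [Ar].

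Thus almost surely one of the two kernels is zero. By ergodicity, each kernel is zero with probability $0$ or $1$. ∎

### 6.9. The instanton gas at positive temperature

Let $M=\mathbb R^3\times S^1$, and let $E_0$ be the antiperiodic spinor bundle tensored with $\mathbb C^r$, $r\ge2$. Its Dirac operator is invertible. Independently in each cell, insert a connection of charge $+1$ or $-1$, each with probability $p/2$, where $p>0$ is arbitrary.

Add an arbitrarily weak independent $\mathfrak u(r)$ gauge field as in §6.7. The density condition can be met with gauge fields, because in dimension four Clifford multiplication spans $\operatorname{Hom}(S^+,S^-)$ over $\mathbb C$.

Choose the law to be invariant under spatial inversion. Then $\mathcal D_b^+$ and $\mathcal D_b^-$ have the same law up to unitary equivalence, so Proposition 6.8 gives $N_b(0)=0$ for every $b$. Nevertheless, by Lemma 6.2 and Theorem 6.3, for almost every $b$ and all small $m$ the chiral condensate satisfies
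$$\int_0^1\frac{m}{\lambda^2+m^2}\,dN_b(\lambda)\ \ge\ \frac{N_b(m)}{2m}\ \ge\ \frac1{m\,|\log m|^{7}} .$$
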